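\documentclass[aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RE}{\operatorname{Re}}
\begin{document}
\title{Terminal and maximum energies of particles accelerated by
null electromagnetic fields near a Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electromagnetic burst near a Kerr black hole can be modeled by an exact
force-free field with a null current. For a burst of large dimensionless
amplitude $\kappa$, Kojima and Kimura found numerically that a test charge
reaches a Lorentz factor $\gamma_{\rm max}\approx10^{-2}\kappa^{2/3}$.
We treat the large-amplitude problem analytically, for every spin $|a|\le M$.
For a particle released inside a burst of general shape, we obtain the terminal
Lorentz factor in closed form, including its dependence on spin and
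gravitational blueshift, with an error bound that is uniform in the distance
from the horizon. The coefficient of $\kappa^{2/3}$ is of order unity at a few
gravitational radii and grows without bound toward the horizon. We then prove
that the maximum energy in this model is of order $\kappa$, rather than
$\kappa^{2/3}$. For freely falling particles released outside a radius $r_s$,
matching upper and lower bounds give
$\gamma_{\rm max}\asymp\min\{\kappa,\,\kappa^{2/3}[M^2/\Delta(r_s)]^{1/3}\}$,
where $\Delta=r^2-2Mr+a^2$. Energies of order $\kappa$ are also attained by
particles that fall from rest at infinity and meet a smooth burst front close
to the horizon.
\end{abstract}

\maketitle

\section{Introduction}
Rapid flares of active galactic nuclei suggest that particles are accelerated
close to the central black hole. The magnetosphere there is commonly described
by force-free electrodynamics \cite{BZ}. Its equations are nonlinear, but they
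have a large family of exact time-dependent solutions in the Kerr spacetime
\cite{BGJ,GJ}, which extends an earlier stationary family \cite{MD}. These
fields are null, and they travel along a principal null congruence without
scattering. They are therefore a natural model of an outgoing burst.

Acceleration by a strong outgoing wave has a long history in flat spacetime.
Gunn and Ostriker \cite{GO69,OG69,GO71} showed that a charge injected close to
the source stays at a nearly constant phase and acquires an energy proportional
to the $2/3$ power of the amplitude. This phase locking is the idea behind the
scaling used in Sec.~\ref{sec:terminal}. The effects of radiation reaction and
of the injection conditions were studied by Heintzmann and Grewing \cite{HG}
and, numerically, by P\'etri \cite{Petri}. In the Kerr spacetime, ejection of
charges has recently been treated analytically for a stationary monopole field,
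in which the motion is integrable \cite{BEG}. In a burst, neither the energy
nor the Carter constant is conserved.

The closest earlier work is that of Kojima and Kimura \cite{KK}. They
integrated the motion of a particle of charge $q$ and mass $m$ in an axially
symmetric null burst of strength $B_0$ around a black hole of mass $M$. Taking
the exponent from the flat-space theory, they fitted their results by
\begin{equation}
\gamma_{\rm max}\approx10^{-2}\kappa^{2/3},\qquad \kappa=|q|B_0M/m ,
\label{KKlaw}
\end{equation}
and concluded that spacetime curvature is unimportant for very large $\kappa$.

We improve on Eq.~(\ref{KKlaw}) in three ways. Theorem~\ref{th:law} replaces
the fit by an explicit asymptotic formula with an error bound, valid without
any symmetry of the field. Theorem~\ref{th:upper} and
Corollary~\ref{cor:max} determine the maximum energy up to constant factors.
It is proportional to $\kappa^{2/3}$ if the particles start at a fixed distance
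from the horizon, but proportional to $\kappa$ if they may start anywhere
outside it. Theorem~\ref{th:fall} shows that the linear law does not depend on
placing a particle suddenly inside the field. To our knowledge, the Kerr
formula and the linear law have not been obtained before. As in
Ref.~\cite{KK}, the particle is a test charge subject to gravity and the
Lorentz force only.

Section~\ref{sec:fields} describes the null fields, and Sec.~\ref{sec:axi} the
axially symmetric burst. Section~\ref{sec:acc} contains the equations of motion,
the results and their proofs. Section~\ref{sec:disc} discusses the consequences
and limitations. Newton's constant and the speed of light are set to unity, and
so is $M$ unless it is displayed.

\section{Electromagnetic fields}
\label{sec:fields}
Let $(t,r,\theta,\phi)$ be Boyer--Lindquist coordinates, and put
\begin{equation}
\rho^2=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2r+a^2,\qquad
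r_+=1+\sqrt{1-a^2},\qquad |a|\le1 .
\end{equation}
We work in the outgoing coordinates $(u,r,\theta,\chi)$, defined by
$du=dt-(r^2+a^2)dr/\Delta$ and $d\chi=d\phi-a\,dr/\Delta$. The inverse metric is
\begin{equation}
\rho^2g^{\mu\nu}\partial_\mu\partial_\nu=
\Delta\,\partial_r^2-2\,\partial_r\left[(r^2+a^2)\partial_u+a\partial_\chi\right]
+\partial_\theta^2
+\left(a\sin\theta\,\partial_u+\frac{\partial_\chi}{\sin\theta}\right)^2 ,
\label{metric}
\end{equation}
where the products are symmetric tensor products. It is regular at $r=r_+$.
The vector $\partial_r$ is the future-directed outgoing principal null vector.
Its metric dual is $-\lambda$, where
\begin{equation}
\lambda=du-a\sin^2\theta\,d\chi .
\end{equation}
For $r\ge r_+$ we shall often use
\begin{equation}
r\ge1\ge|a|,\qquad r^2\le\rho^2\le2r^2,\qquad
0\le\Delta\le(r-1)^2\le r^4/16 .
\label{elem}
\end{equation}

\subsection{Outgoing null force-free field}
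The outgoing solutions of Ref.~\cite{BGJ} are given by two functions $S$ and
$T$ of $(u,\theta,\chi)$, denoted by $S_{\rm out}$ and $T_{\rm out}$ in
Ref.~\cite{KK}:
\begin{equation}
F=\left(-\frac{S}{\sin\theta}\,d\theta+T\,d\chi\right)\wedge\lambda,\qquad
a\,\partial_uS+\frac{\partial_\chi S}{\sin^2\theta}
+\frac{\partial_\theta T}{\sin\theta}=0 .
\end{equation}
The second equation is $dF=0$. The other Maxwell equations determine a current
along $\partial_r$. With $\sigma$ the sign of $q$, we write
\begin{equation}
\frac{q}{m}F=\kappa\,(f_1\,d\theta+f_2\sin\theta\,d\chi)\wedge\lambda,\qquad
f\equiv f_1+if_2=\frac{\sigma\,(-S+iT)}{B_0\sin\theta}.
\label{field}
\end{equation}

We call the field a \emph{burst} if the one-form
$f_1d\theta+f_2\sin\theta\,d\chi$ is continuously differentiable, including on
the axis, and
\begin{equation}
|f(u,\theta,\chi)|\le w(u),\qquad
D\equiv\int_{-\infty}^{\infty}w\,du+16\max w<\infty ,
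\label{burst}
\end{equation}
for an envelope $w$ that is nondecreasing up to some phase and nonincreasing
afterwards. The field itself may oscillate and may have any polarization.

\section{Axially symmetric burst}
\label{sec:axi}
The model of Ref.~\cite{KK} has $S=B_0G(u)\sin^2\theta\cos\theta$ and
$T=-\frac14aB_0G_u\sin^4\theta$, where $G_u=dG/du$. Thus
\begin{equation}
f=-\sigma\left(G\sin\theta\cos\theta+\frac{i}{4}\,a\,G_u\sin^3\theta\right),
\qquad
\frac{q}{m}A_\chi=\frac{\sigma\kappa}{4}\,a\,G\sin^4\theta ,
\label{model}
\end{equation}
where $A_\mu$ is an axially symmetric potential. The profile used there, with
its peak shifted to $u=0$, is
\begin{equation}
G(u)={\rm sech}^2u .
\label{sech}
\end{equation}
In this case $|G_u|\le2G$, and so
$|f|^2\le G^2\sin^2\theta\,(1-\frac12\sin^2\theta)^2\le\frac{8}{27}G^2$.
We may therefore take
\begin{equation}
w=\sqrt{8/27}\;{\rm sech}^2u\le3e^{-u},\qquad D=18\sqrt{8/27}<10 .
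\label{Dsech}
\end{equation}
Theorems~\ref{th:law} and \ref{th:upper} do not assume the form (\ref{model}).
Theorem~\ref{th:fall} uses it with a profile that has a definite onset.

\section{Particle acceleration}
\label{sec:acc}
\subsection{Model}
Let $U^\mu$ be the four-velocity and $\tau$ the proper time. We use the
combinations that separate the geodesic equations \cite{Carter},
\begin{equation}
E=-U_u,\qquad L=U_\chi,\qquad \eta=-U_r,\qquad
p=p_1+ip_2=U_\theta+i\left(\frac{L}{\sin\theta}-aE\sin\theta\right),
\end{equation}
together with
\begin{equation}
N=\rho^2\eta,\qquad \tilde p=p+ia\eta\sin\theta .
\end{equation}
Here $E$ is the Killing energy per unit mass. The quantity
$\eta=\lambda_\mu U^\mu$ is positive. It is the blueshift factor of an outgoing
principal ray, namely its frequency in the particle frame divided by its
frequency at infinity. A prime denotes the derivative with respect to the Mino
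time $s$, defined by $ds=d\tau/\rho^2$ \cite{Mino}.

By Eq.~(\ref{metric}), the normalization of $U^\mu$ is
\begin{equation}
\mathcal H\equiv\rho^2(g^{\mu\nu}U_\mu U_\nu+1)
=\Delta\eta^2-2\eta\left[(r^2+a^2)E-aL\right]+|p|^2+\rho^2=0 .
\end{equation}
Since $(r^2+a^2)E-aL=\rho^2E-ap_2\sin\theta$, this is equivalent to
\begin{equation}
2NE=\rho^2+|\tilde p|^2+(\rho^2-2r)\eta^2 .
\label{shell}
\end{equation}
Dividing by $\rho^2$ and using $2r\le2\rho^2$, we obtain
\begin{equation}
1+|\tilde p|^2/\rho^2\le2\eta E+\eta^2 .
\label{shellineq}
\end{equation}

The equations of motion are
$x^{\mu\prime}=\frac12\partial\mathcal H/\partial U_\mu$ and
$U_\mu'=-\frac12\partial_\mu\mathcal H+\rho^2(q/m)F_{\mu\nu}U^\nu$.
The first set gives
\begin{align}
u'&=(r^2+a^2)\eta+ap_2\sin\theta,\qquad \theta'+i\chi'\sin\theta=\tilde p,
\label{eq:u}\\
r'&=\rho^2E-ap_2\sin\theta-\Delta\eta
=\frac{\rho^2+|p|^2}{2\eta}-\frac{\Delta\eta}{2}.
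\label{eq:r}
\end{align}
The $(u,r,\theta,\chi)$ components of the force term are
$(-\mathcal P,\,0,\,\kappa Nf_1,\,\kappa Nf_2\sin\theta+a\mathcal P\sin^2\theta)$,
where $\mathcal P=\kappa\RE(\bar f\tilde p)$ and the bar denotes complex
conjugation. At fixed $E$ and $L$ we have
$\partial_\theta p_2=-p_2\cot\theta-2aE\cos\theta$. Hence the second set gives
\begin{align}
E'&=\kappa\RE(\bar f\tilde p),
\label{eq:E}\\
p'&=-i\,(p_2\cot\theta+2aE\cos\theta)\,p+a^2\sin\theta\cos\theta+\kappa Nf,
\label{eq:p}\\
\eta'&=(r-1)\eta^2-2r\eta E+r
=\frac{r^2-a^2\cos^2\theta}{\rho^2}\,\eta^2-\frac{r}{\rho^2}|\tilde p|^2
\le\eta^2 .
\label{eq:eta}
\end{align}
The second form of $\eta'$ follows from Eq.~(\ref{shell}). The field does not
appear in Eq.~(\ref{eq:eta}), and our estimates rest on this fact. Combining
the first forms of $r'$ and $\eta'$, we also find
\begin{equation}
N'=r\rho^2+\Lambda N,\qquad
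\Lambda=\frac{(r-1)\rho^2-2r\Delta}{\rho^4}\,N
-\frac{2a\sin\theta}{\rho^2}\,(rp_2+ap_1\cos\theta)
=O\!\left(\frac{N+|p|}{r}\right).
\label{eq:N}
\end{equation}
The pair $(p_1,p_2)$ represents a regular covector on the unit sphere, and the
$\cot\theta$ term in Eq.~(\ref{eq:p}) is only the rotation of the polar basis.
Estimates for $|p|$ therefore hold across the axis. Also, $r'\ge-\Delta\eta/2$,
so the particle cannot reach $r_+$ while $\int\eta\,ds$ is finite.

Initial values carry the subscript $0$. Two choices are of special interest.
A particle at rest relative to the zero angular momentum observer (ZAMO) has
$L=0$, $r'=0$ and $E=\alpha$, where $\alpha$ is the lapse. Thus
\begin{equation}
\eta_{\rm ZAMO}=\frac{(r^2+a^2)\,\alpha}{\Delta},\qquad
\alpha^2=\frac{\rho^2\Delta}{(r^2+a^2)^2-a^2\Delta\sin^2\theta}.
\label{zamo}
\end{equation}
By \emph{free fall} we mean the geodesic motion from rest at infinity with
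$E=1$, $L=0$ and constant $\theta$ \cite{Doran}. It has $p=-ia\sin\theta$, and
the ingoing root of $\mathcal H=0$ is
\begin{equation}
\eta_{\rm ff}=\frac{1}{1-v}=\frac{(1+v)(r^2+a^2)}{\Delta},\qquad
v=\sqrt{\frac{2r}{r^2+a^2}} .
\label{ff}
\end{equation}
In both cases $E$ and $p$ stay bounded as $r\to r_+$, while $\eta$ diverges.

We say that a particle \emph{escapes} if $r\to\infty$ and $E$ has a limit, which
we denote by $\gamma_\infty$. This is the terminal Lorentz factor measured by
distant static observers. Below, $c$ and $C$ are positive constants whose values
may change from line to line. They never depend on $\kappa$ or $\eta_0$.

\subsection{Two estimates along a trajectory}
For $a\ne0$ the phase $u$ need not increase along a worldline, as
Eq.~(\ref{eq:u}) shows. We replace it by a time function of hyperboloidal type
(cf.\ Ref.~\cite{Zen}),
\begin{equation}
\T=u-16/r,\qquad \T\le u\le\T+16 .
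\end{equation}

\begin{lemma}
\label{lem:time}
Along every trajectory outside the horizon,
\begin{equation}
\T'\ge|p|+|a|\eta+\frac{N}{24}+\frac{2|p|^2}{N},\qquad \T'\ge\frac{\eta}{2}.
\label{Tbound}
\end{equation}
Consequently, to the future of the initial point,
\begin{equation}
\left|\frac{dE}{d\T}\right|\le\kappa|f|,\qquad
\int|f|\,d\T\le D,\qquad \eta\le\eta_0e^{2(\T-\T_0)} .
\label{Tcons}
\end{equation}
\end{lemma}

\begin{proof}
Put $n=r^2\eta$, so that $N/2\le n\le N$. Equations (\ref{elem}), (\ref{eq:u})
and (\ref{eq:r}) give
\[
\T'=u'+\frac{16r'}{r^2}\ge\frac n2+a^2\eta+\frac{8|p|^2}{n}-|p| .
\]
The first bound follows from $a^2\eta\ge|a|\eta-n/4$ and
$2|p|\le n/6+6|p|^2/n$. If we use $|p|\le n/32+8|p|^2/n$ instead, we get
$\T'\ge\frac{15}{32}(r^2+a^2)\eta$. This gives the second bound, because
$r^2+a^2\ge2r\ge2$.

The bound on $dE/d\T$ follows from Eq.~(\ref{eq:E}) and $|\tilde p|\le\T'$.
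Next, $|f|$ is at most the supremum of $w$ on $[\T,\T+16]$, and the integral of
this supremum over all $\T$ is $D$. Finally, Eq.~(\ref{eq:eta}) gives
$d\ln\eta/d\T\le\eta/\T'\le2$.
\end{proof}

A particle that has been accelerated is still inside the burst, and the rest of
the burst overtakes it at very large radius. The next lemma controls this whole
later stage.

\begin{lemma}
\label{lem:coast}
There are absolute constants $c_*,C_*>0$ with the following property. Suppose
that $E=E_1>0$ and $\eta=\eta_1$ at some point of a trajectory. Let $k>0$ be such
that $\kappa|f|\le k$ and $\int\kappa|f|\,d\T\le k$ to the future of that point.
If
\begin{equation}
\eta_1\le c_*E_1,\qquad \xi\equiv k\,\eta_1^{1/2}E_1^{-3/2}\le c_*,\qquad
k\ln E_1\le E_1^2,
\label{coasthyp}
\end{equation}
then the particle escapes, and $|E/E_1-1|\le C_*\xi\le1/4$ at all later times.
\end{lemma}

\begin{proof}
Let $r_1$ be the radius of the point, let $\Pi$ be the value of $|p|+2/E_1$
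there, and put $\epsilon=k/E_1^2$. Equation (\ref{shellineq}) gives
$1\le3\eta_1E_1\le3c_*E_1^2$, so $E_1$ is large. It also gives
$(\Pi+\eta_1)/r_1\le C\sqrt{\eta_1E_1}$. Since
$\epsilon\sqrt{\eta_1E_1}=\xi$, we have
\begin{equation}
\epsilon\le\sqrt3\,\xi,\qquad \epsilon\,(\Pi+\eta_1)/r_1\le C\xi .
\label{small}
\end{equation}
Consider the maximal interval on which
\begin{equation}
E_1/2\le E\le2E_1,\qquad \eta\le2\eta_1,\qquad |p|\le2\Pi+16\epsilon r .
\label{boot}
\end{equation}
We show that none of these bounds is reached if $c_*$ is small.

By Eq.~(\ref{shellineq}) and the first form of Eq.~(\ref{eq:r}),
$dr/d\tau=E+O(\sqrt{c_*}\,E_1)$. Hence
\[
E_1/4\le dr/d\tau\le4E_1,
\]
and $r$ can serve as the parameter. Equation (\ref{eq:eta}) gives
$d\eta^{-1}/dr\ge-4/(E_1r^2)$. Thus $\eta\le\eta_1/(1-4c_*)<2\eta_1$.

The second form of Eq.~(\ref{eq:r}) gives $\eta\le2(1+|p|^2/r^2)/E_1$, and
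Eq.~(\ref{eq:p}) gives $d|p|/d\tau\le1/(2r^2)+k\eta$. Therefore
\[
\frac{d|p|}{dr}\le\frac{2}{E_1r^2}+8\epsilon\left(1+\frac{|p|^2}{r^2}\right)
\le\frac{2}{E_1r^2}+8\epsilon\left(1+\frac{8\Pi^2}{r^2}+512\epsilon^2\right).
\]
Integration yields
$|p|\le\Pi(1+64\epsilon\Pi/r_1)+8\epsilon r(1+512\epsilon^2)$. By
Eq.~(\ref{small}), this is less than $2\Pi+16\epsilon r$.

For the energy, Eq.~(\ref{eq:E}) gives
$|dE/dr|\le4\kappa|f|(|p|+\eta)/(E_1r^2)$, so
\begin{equation}
\frac{1}{E_1}\int|dE|\le\frac{8\epsilon(\Pi+\eta_1)}{r_1}
+64\epsilon^2\int\frac{\kappa|f|}{k}\,\frac{dr}{r}.
\label{var}
\end{equation}
The region $r\le E_1^2$ contributes at most $2\ln E_1$ to the last integral.
Equation (\ref{shellineq}) implies $\eta\ge1/(5E_1)$, and Eq.~(\ref{Tbound})
implies $d\T/d\tau\ge\eta/24$. Thus $dr/d\T\le480E_1^2$, and the region
$r\ge E_1^2$ contributes at most $480$. Since $\epsilon\ln E_1\le1$, the right
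side of Eq.~(\ref{var}) is at most $C_*\xi$. We choose $c_*$ so that
$C_*c_*\le1/4$.

The bounds (\ref{boot}) therefore persist for all proper time. It follows that
$r\to\infty$, and $E$ converges because its total variation is finite.
\end{proof}

By Eqs.~(\ref{burst}) and (\ref{Tcons}), the choice $k=D\kappa$ is always
allowed.

\subsection{Terminal Lorentz factor}
\label{sec:terminal}

\begin{theorem}
\label{th:law}
Fix a burst and a number $K\ge3$. Let a particle be released with
\[
r_+<r_0\le K,\qquad |u_0|,\,|E_0|,\,|p_0|\le K,\qquad
\sin\theta_0,\,|f_0|\ge1/K,
\]
where $f_0=f(u_0,\theta_0,\chi_0)$. Define
\begin{equation}
\delta=\left(\frac{\eta_0}{\kappa}\right)^{1/3},\qquad
\psi=\arctan\frac{a\cos\theta_0}{r_0}.
\end{equation}
There are $\delta_*>0$ and $C$, depending only on the burst and on $K$, such
that for $\delta\le\delta_*$ the particle escapes with
\begin{equation}
\boxed{\;\gamma_\infty=\left(\frac{9\eta_0}{2}\right)^{1/3}
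\left[\frac{2\sin(3\psi/2)}{3\sin\psi}\right]^{2/3}
\bigl(\kappa|f_0|\bigr)^{2/3}\,(1+\mathcal R),\qquad
|\mathcal R|\le C\delta\le\frac12 .\;}
\label{law}
\end{equation}
The square bracket is understood to be $1$ at $\psi=0$.
\end{theorem}

\begin{proof}
\emph{Scaling.} By Eq.~(\ref{shellineq}), $1\le2K\eta_0+\eta_0^2$, so
$\eta_0\ge c$. Put
\begin{equation}
y=\frac1r,\qquad N=\eta_0\hat N,\qquad p=\frac{\eta_0}{\delta}\,\hat p,\qquad
E=\frac{\eta_0}{\delta^2}\,\hat E,\qquad s=\frac{\delta^2}{\eta_0}\,\hat s,\qquad
\mu=\frac{\delta}{\eta_0}\le C\delta ,
\end{equation}
with $s=0$ at release. The unit of energy is
$\eta_0/\delta^2=\eta_0^{1/3}\kappa^{2/3}$. With a dot for $d/d\hat s$,
Eqs.~(\ref{eq:r})--(\ref{eq:N}) become exactly
\begin{align}
\dot y&=-(1+a^2y^2\cos^2\theta)\hat E+\delta\,ay^2\hat p_2\sin\theta
+\delta^2y^2\Delta\,\eta/\eta_0,
\label{s:y}\\
\dot{\hat N}&=\mu^2r\rho^2+(\delta^2\Lambda/\eta_0)\,\hat N,
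\label{s:N}\\
\dot{\hat p}&=-i\,(2a\hat E\cos\theta+\delta\,\hat p_2\cot\theta)\,\hat p
+\hat Nf+\delta\mu^2a^2\sin\theta\cos\theta,
\label{s:p}\\
\dot{\hat E}&=\RE(\bar f\hat p)+\delta\,af_2\sin\theta\;\eta/\eta_0 .
\label{s:E}
\end{align}
Here $\delta^2\Lambda/\eta_0=O(\delta^2\hat N+\delta|\hat p|)$. Initially
$\hat N=\rho_0^2$, while $\hat p$ and $\hat E$ are $O(\delta)$.

\emph{Limiting system.} Set $\delta=\mu=0$, freeze $u$, $\theta$ and $\chi$, and
write $b=a\cos\theta_0$. This gives
\begin{equation}
\dot y=-(1+b^2y^2)\hat E,\qquad \dot{\hat N}=0,\qquad
\dot{\hat p}=-2ib\hat E\hat p+\hat Nf_0,\qquad
\dot{\hat E}=\RE(\bar f_0\hat p).
\label{limit}
\end{equation}
Let $X_*=(y_*,N_*,p_*,E_*)$ be the solution that starts from
$(1/r_0,\rho_0^2,0,0)$. Differentiation shows that
\[
N_*=\rho_0^2,\qquad |p_*|^2=2\rho_0^2E_*,\qquad
\operatorname{Im}(\bar f_0p_*)=-bE_*^2 .
\]
Consequently $\dot E_*^2=2\rho_0^2|f_0|^2E_*-b^2E_*^4$, and $\ddot E_*>0$
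initially. In terms of $x=\int_0^{\hat s}E_*\,d\hat s$ this reads
$dE_*^{3/2}/dx=\frac32(2\rho_0^2|f_0|^2-b^2E_*^3)^{1/2}$. Hence
\begin{equation}
E_*^{3/2}=\sqrt2\,\rho_0|f_0|\,\frac{\sin(3bx/2)}{b},\qquad
y_*=\frac{\tan(\psi-bx)}{b},
\label{profile}
\end{equation}
and $E_*$ increases, as long as $|b|x<\pi/3$. For $b=0$ these formulas are read
as limits. Since $|\psi|\le\pi/4<\pi/3$, the function $y_*$ passes through zero
within this range, at $x=\psi/b$ and at a finite time $\hat s_\infty$. Using
$b=\rho_0\sin\psi$, we obtain
\begin{equation}
E_*(\hat s_\infty)^{3/2}=\sqrt2\,|f_0|\,\frac{\sin(3\psi/2)}{\sin\psi}.
\label{Estar}
\end{equation}
This is the leading term of Eq.~(\ref{law}).

\emph{Comparison up to $r=1/\delta$.} Let $\hat s_1$ and $\hat s_2$ be the times
at which $x=0.5\,\psi/b$ and $x=1.1\,\psi/b$. The parameters $(r_0,b,f_0)$ lie in
a compact set. Hence $\hat s_2\le C$, and there is a uniform $c_1>0$ such that
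\[
y_*\ge2c_1\ \text{on }[0,\hat s_1],\qquad
E_*\ge3c_1\ \text{on }[\hat s_1,\hat s_2],\qquad y_*(\hat s_2)\le-2c_1 .
\]
The term $\mu^2r\rho^2$ in Eq.~(\ref{s:N}) is not uniformly small, so we
separate it. Define
\[
\ell=\mu^2\int_0^{\hat s}r\rho^2\,d\hat s,\qquad
X=(y,\hat N-\ell,\hat p,\hat E).
\]
Follow the exact solution as long as
\begin{equation}
\hat s\le\hat s_2,\qquad |X-X_*|\le c_1,\qquad \sin\theta\ge1/(2K),\qquad
y\ge\delta .
\label{boot2}
\end{equation}
Equation (\ref{eq:eta}) gives $\eta_0/\eta\ge1-\delta^2\hat s$, so
$\eta\le2\eta_0$ for small $\delta$. For $\hat s\le\hat s_1$ we have
$r\le1/c_1$. For $\hat s\ge\hat s_1$, Eq.~(\ref{s:y}) gives $\dot y\le-c_1$,
that is, $d\hat s\le dr/(c_1r^2)$. Because $r\le1/\delta$ and $\mu\le C\delta$,
it follows that
\begin{equation}
\ell\le C\mu^2r^2\le C,\qquad
\int_0^{\hat s}\ell\,d\hat s\le C\mu^2r\le C\delta .
\label{ell}
\end{equation}
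In particular $\hat N$ is bounded. Equation (\ref{eq:u}) then shows that $u$,
$\theta$ and $\chi$ change by $O(\delta)$, and so $f=f_0+O(\delta)$. Thus $X$
satisfies the polynomial system (\ref{limit}) up to an error $O(\delta+\ell)$.
By Eq.~(\ref{ell}) and Gronwall's inequality,
\[
|X-X_*|\le C\delta .
\]
For small $\delta$, the second and third bounds in Eq.~(\ref{boot2}) are
therefore never reached. Neither is the first, since it would give $y<0$. The
particle thus arrives at $y=\delta$, at a time in $[\hat s_1,\hat s_2]$. There
$y_*=O(\delta)$ and $\dot y_*\le-3c_1$, so $\hat s=\hat s_\infty+O(\delta)$. At
this point
\begin{equation}
E=E_1=\eta_0^{1/3}\kappa^{2/3}\left[E_*(\hat s_\infty)+O(\delta)\right],\qquad
\eta=\eta_1\le C\eta_0\delta^2 .
\end{equation}

\emph{Motion beyond $r=1/\delta$.} Apply Lemma~\ref{lem:coast} with $k=D\kappa$.
We have $\eta_1/E_1\le C\delta^4$ and $\xi\le C\delta$. Also $k\le CE_1^{3/2}$
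and $E_1\ge c\,\delta^{-2}$, so $k\ln E_1\le E_1^2$ for small $\delta$. Hence the
particle escapes with $\gamma_\infty=E_1[1+O(\delta)]$.
\end{proof}

For $\psi=0$, Eq.~(\ref{profile}) gives $E_*\propto(1-r_0/r)^{2/3}$. This is the
phase-locked motion known from flat spacetime \cite{GO71}. The black hole enters
Eq.~(\ref{law}) through two factors. The first is the square bracket, which comes
from the rotation of $p$ relative to the field in the twisting congruence. Its
$2/3$ power decreases from $1$ at $\psi=0$ to $0.912$ at $|\psi|=\pi/4$. The
second is the blueshift factor $\eta_0^{1/3}$. It grows like $\Delta^{-1/6}$ for
a particle released at rest relative to the ZAMO, and like $\Delta^{-1/3}$ for
free fall. The theorem remains valid up to $\eta_0=\delta_*^3\kappa$, where
$\gamma_\infty$ is proportional to $\kappa$.

\subsection{Maximum energy}
We next bound the energy on all trajectories, including those that start at a
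zero of the field, cross the axis, or oscillate in latitude.

\begin{theorem}
\label{th:upper}
(a) For every burst, every $\kappa$ and every initial condition,
\begin{equation}
|E-E_0|\le D\kappa
\label{hillas}
\end{equation}
as long as the particle is outside the horizon.

(b) Suppose also that $w(u)\le Ke^{-u}$, $u_0\ge-K$, $|E_0|\le K$ and
$\kappa\ge1$. Then, at all later times outside the horizon,
\begin{equation}
E\le C\min\{\kappa,\ \eta_0^{1/3}\kappa^{2/3}\},
\label{upper}
\end{equation}
where $C$ depends only on $K$ and $D$.
\end{theorem}

\begin{proof}
Part (a) is immediate from Eq.~(\ref{Tcons}). It implies (b) when
$\eta_0\ge\kappa$, so let $\delta=(\eta_0/\kappa)^{1/3}<1$. Put
$\Gamma=\eta_0^{1/3}\kappa^{2/3}=\kappa\delta=\eta_0/\delta^2$ and
$\T_*=-\ln\delta$. As before $\eta_0\ge c$, so $\Gamma\ge c\kappa^{2/3}$. We also
have $\T_0\ge-K-16$, and $|f|\le Ke^{-\T}$ because $u\ge\T$.

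Let $J$ be a large constant, so that in particular $J\Gamma>E_0$. By
Eq.~(\ref{Tcons}), the energy gained while $\T\ge\T_*$ is at most
$K\kappa e^{-\T_*}=K\Gamma$. If $E$ does not reach $J\Gamma$ while $\T\le\T_*$,
then $E\le(J+K)\Gamma$ at all times.

Otherwise, consider the first point with $E=E_1=J\Gamma$, at $\T=\T_1\le\T_*$.
In Lemma~\ref{lem:coast} we may take $k=K\kappa e^{-\T_1}$. Equation
(\ref{Tcons}) gives $\eta_1\le C\eta_0e^{2\T_1}\le C\Gamma$. Using
$\Gamma^{3/2}=\kappa\eta_0^{1/2}$, we find
\[
\eta_1/E_1\le C/J,\qquad \xi\le CJ^{-3/2},\qquad
k\le C\kappa\le CJ^{-3/2}E_1^{3/2}.
\]
The conditions (\ref{coasthyp}) hold for large $J$, and then $E\le2J\Gamma$ at
all times.
\end{proof}

Part (a) is a precise form, for these fields, of the Hillas estimate
$mE\lesssim|q|B_0M$ \cite{Hillas}. The two theorems now determine the maximum
energy in the model of Ref.~\cite{KK}.

\begin{corollary}
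\label{cor:max}
Take the burst (\ref{model}), (\ref{sech}) and fix $K\ge3$. For $r_+<r_s\le K$,
let $\gamma_{\rm max}(r_s)$ be the supremum of $\gamma_\infty$ over all escaping
particles that are released with the free-fall velocity at $r_0\ge r_s$ and
$u_0\ge-K$. For all sufficiently large $\kappa$, uniformly in $r_s$,
\begin{equation}
c\,\min\left\{\kappa,\frac{\kappa^{2/3}}{\Delta(r_s)^{1/3}}\right\}
\le\gamma_{\rm max}(r_s)\le
C\min\left\{\kappa,\frac{\kappa^{2/3}}{\Delta(r_s)^{1/3}}\right\}.
\label{twosided}
\end{equation}
In particular, the supremum over all $r_0>r_+$ lies between $c\kappa$ and
$1+10\kappa$.
\end{corollary}

\begin{proof}
By Eq.~(\ref{ff}), $\eta_{\rm ff}$ decreases with $r$, and
$\Delta\,\eta_{\rm ff}$ lies between two positive constants for $r\le K$. The
upper bounds follow from Theorem~\ref{th:upper} and Eq.~(\ref{Dsech}). For the
lower bound, release the particle at $u_0=0$ and $\theta_0=\pi/4$, where
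$|f_0|=1/2$. Choose $r_0$ so that
$\eta_0=\min\{\eta_{\rm ff}(r_s),\delta_*^3\kappa\}$. For large $\kappa$ this
radius lies in $[r_s,K]$, and Theorem~\ref{th:law} applies.
\end{proof}

\subsection{Particles falling from infinity}
The lower bound above uses particles released inside the burst. We now show that
the linear law also holds for a particle that comes from infinity and enters the
burst through a smooth front.

\begin{theorem}
\label{th:fall}
Take a burst of the form (\ref{model}) with $G\in C^2$, $G=0$ for $u\le0$, and
$G_u>0$ on some interval $(0,u_1]$. Fix $|a|\le1$, either sign of the charge, and
$\theta_0$ with $\sin\theta_0\cos\theta_0\ne0$. There is $h_*>0$ such that the
following holds for each fixed $h\in(0,h_*)$. Let a particle fall freely from
infinity along $\theta=\theta_0$, and let it meet the front $u=0$ at the radius
where $\eta_{\rm ff}=h\kappa$. Then it escapes for all sufficiently large
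$\kappa$, and
\begin{equation}
\lim_{\kappa\to\infty}\frac{\gamma_\infty}{\kappa}=\varepsilon(h,\theta_0)>0 .
\label{linear}
\end{equation}
\end{theorem}

By Eq.~(\ref{ff}), the encounter takes place at $\Delta\simeq4r_+/(h\kappa)$.
During free fall $u'=(r^2+a^2)\eta-a^2\sin^2\theta>0$, so the particle feels no
field before the encounter.

\begin{proof}
\emph{Massless limit.} Measure $\eta$, $N$, $p$, $E$ and $L$ in units of
$\kappa$, and $s$ in units of $1/\kappa$. Equations (\ref{shell}) and
(\ref{eq:u})--(\ref{eq:N}) keep their form with $\kappa$ replaced by $1$, except
that the rest-mass terms acquire a factor $\kappa^{-2}$. These are the isolated
$\rho^2$ in Eq.~(\ref{shell}) and in the second form of Eq.~(\ref{eq:r}), and
the terms $a^2\sin\theta\cos\theta$, $r$ and $r\rho^2$ in
Eqs.~(\ref{eq:p})--(\ref{eq:N}). We call the system without them the massless
system. The data at the front converge to
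\begin{equation}
r=r_+,\qquad u=0,\qquad \theta=\theta_0,\qquad \eta=h,\qquad p=0,\qquad E=L=0 .
\label{data}
\end{equation}
The equations are regular at $r_+$. Hence the scaled trajectories converge to
the massless solution with these data, on every compact interval on which its
radius is finite. This solution inherits $r\ge r_+$, Eq.~(\ref{Tbound}), and the
massless form of Eq.~(\ref{shell}).

In the variables $(y,u,\theta,N,p,E)$, with $y=1/r$, the massless system is
continuously differentiable up to and including $y=0$. This is the usual
conformal regularity at null infinity \cite{Penrose}. At $y=0$ we have
\begin{equation}
y'=-E,\qquad N'=0,\qquad u'=N+ap_2\sin\theta,\qquad \tilde p=p,\qquad
2NE=|p|^2 .
\label{scri}
\end{equation}
We shall prove that, for small $h$, the massless solution reaches $y=0$ with
$E>0$. In the rest of the proof the constants are independent of $h$.

\emph{A priori bounds.} Let $0<u_*\le\min\{1,u_1\}$, and follow the solution
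until $u=u_*$ or $y=0$. Then $-16\le\T\le1$, so $\int\T'ds\le17$. By
Eqs.~(\ref{eq:N}) and (\ref{Tbound}), $|N'/N|\le C\T'$. By Eqs.~(\ref{eq:p}) and
(\ref{Tbound}), $(|p|^3)'\le3|f|N|p|^2\le CN^2\T'$. Therefore
\begin{equation}
ch\le N\le Ch,\qquad |p|\le Ch^{2/3}.
\label{apriori}
\end{equation}
All the variables stay bounded, and $\T'\ge ch$. One of the two stopping events
thus occurs at a finite value of $s$.

\emph{Choice of $u_*$.} We first keep the solution away from the axis. Put
\[
Z_\pm=u+z(r)(1\pm\cos\theta),\qquad z=\frac{2r-a^2}{r+2}.
\]
Then $1/3\le z<2$, $z_r=(4+a^2)/(r+2)^2<1$, and $z^2+a^2=(r^2+a^2)z_r$. Equation
(\ref{metric}) gives
\[
\rho^2g^{\mu\nu}\partial_\mu Z_\pm\partial_\nu Z_\pm
=z_r\,(1\pm\cos\theta)^2\,(\Delta z_r-r^2-a^2)\le0 .
\]
Moreover, $\partial_rZ_\pm>0$ off the axis, and $\partial_r$ is future directed.
Hence both $Z_\pm$ are nondecreasing along future-directed causal curves, and
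\[
2(1-|\cos\theta|)\ge\tfrac13(1-|\cos\theta_0|)-u_* .
\]
We take $u_*\le(1-|\cos\theta_0|)/6$, so that $\sin\theta\ge c$.

If $a=0$, then $u'=N$, and the Cauchy--Schwarz inequality with
Eq.~(\ref{Tbound}) gives
\[
|\theta-\theta_0|^2\le\int N\,ds\int\frac{|p|^2}{N}\,ds\le9u_* .
\]
In this case we reduce $u_*$ so that also $|\cos\theta|\ge c$. The number $u_*$
is now fixed, independently of $h$. For either $a=0$ or $a\ne0$,
Eq.~(\ref{model}) shows that $|f|\ge c$ on the solution whenever
$u_*/2\le u\le u_*$.

\emph{The solution reaches $y=0$ first.} Suppose that it reaches $u=u_*$. Let
$I$ be the final interval on which $u$ passes from $u_*/2$ to $u_*$ while
staying between these values. By Eqs.~(\ref{shell}), (\ref{eq:u}) and
(\ref{Tbound}), each of $|E|$, $|p|$, $|u'|$ and $|\theta'|$ is at most $C\T'$.
Equation (\ref{eq:p}) then gives
\[
\left[\RE(\bar fp)\right]'=N|f|^2+O(|p|\,\T').
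\]
Integrating over $I$ and using Eq.~(\ref{apriori}), we find
$\int_IN\,ds\le Ch^{2/3}$. Hence
\[
\frac{u_*}{2}\le\int_I(2N+|p|)\,ds
\le2\int_IN\,ds+\left(\int_IN\,ds\int_I\frac{|p|^2}{N}\,ds\right)^{1/2}
\le Ch^{1/3}.
\]
This is impossible for small $h$. The solution therefore reaches $y=0$ at a
finite time $s_e$, with $u=u_e<u_*$ and $\sin\theta\ge c$.

\emph{The final energy is positive.} Put $\varepsilon=E(s_e)$. By
Eq.~(\ref{scri}), it suffices to show that $p(s_e)\ne0$. If $a=0$, then
$p_2\equiv0$ and $p_1'=Nf_1$. For $s>0$ we have $0<u<u_*$, so $f_1$ is nonzero
and has a fixed sign. Thus $p(s_e)\ne0$.

Let $a\ne0$, and suppose that $p(s_e)=0$. Then $E=0$ and
$L=p_2\sin\theta+aE\sin^2\theta=0$ at $s_e$. By Eq.~(\ref{model}), the canonical
angular momentum $L+\frac14\sigma aG\sin^4\theta$ is conserved, and by
Eq.~(\ref{data}) it vanishes. Hence $G(u_e)=0$, which means $u_e\le0$. Since
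$f=0$ for $u\le0$, the functions
\[
y=0,\qquad p=0,\qquad E=0,\qquad N=N(s_e),\qquad \theta=\theta(s_e),\qquad
u=u_e+N(s_e)\,(s-s_e)
\]
solve the massless system for $s\le s_e$, with the same values at $s_e$. By
uniqueness they coincide with our solution, which contradicts Eq.~(\ref{data}).
Thus $\varepsilon>0$.

\emph{Return to finite $\kappa$.} Fix $s_1$ slightly less than $s_e$, and apply
Lemma~\ref{lem:coast} with $k=D\kappa$ to the actual trajectory at the scaled
time $s_1$. As $\kappa\to\infty$,
\[
\frac{E_1}{\kappa}\to E(s_1),\qquad
\frac{\eta_1}{E_1}\to\frac{\eta(s_1)}{E(s_1)},\qquad
\xi\to\frac{D\,\eta(s_1)^{1/2}}{E(s_1)^{3/2}},\qquad
\frac{k\ln E_1}{E_1^2}\to0,
\]
where the limits refer to the massless solution. As $s_1\to s_e$, we have
$E(s_1)\to\varepsilon$ and $\eta(s_1)=N/\rho^2\to0$. The lemma therefore applies,
and the particle escapes. Letting first $\kappa\to\infty$ and then $s_1\to s_e$
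gives Eq.~(\ref{linear}).
\end{proof}

\section{Discussion}
\label{sec:disc}
We have obtained the terminal Lorentz factor of a charge released in a strong
null burst around a Kerr black hole, and the order of the largest energy that
such a burst can give. We now compare these results with Ref.~\cite{KK}.

The coefficient in Eq.~(\ref{KKlaw}) is not universal. Take the burst
(\ref{model}), (\ref{sech}), and release a particle at rest relative to the ZAMO
at the peak, with $\theta_0=\pi/4$. For two of the configurations of
Ref.~\cite{KK}, Eqs.~(\ref{zamo}) and (\ref{law}) give
\begin{equation}
\gamma_\infty\simeq1.36\,\kappa^{2/3}\quad(a=0,\ r_0=2.5M),\qquad
\gamma_\infty\simeq1.53\,\kappa^{2/3}\quad(a=0.99M,\ r_0=1.5M).
\end{equation}
The closeness of the two numbers agrees with the weak dependence on spin and
radius reported there. The dependence on the release phase is much stronger. For
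$a=0$ the coefficient is multiplied by ${\rm sech}^{4/3}(u_0/M)$, and it equals
$10^{-2}$ at $|u_0|\approx4.4M$. The release phase is not specified in
Ref.~\cite{KK}, so this is only a possible origin of the fitted value. For a
proton with $\kappa=10^{10}$, the value adopted there for a supermassive black
hole, release at the peak gives about $6$~PeV at leading order, compared with
the earlier estimate of $100$~TeV.

Curvature remains important however large $\kappa$ is. The acceleration takes
little proper time, but by Eq.~(\ref{profile}) it extends over a distance of
order $r_0$, which allows the twist of the congruence to act. The horizon has a
larger effect. An infalling particle sees the burst blueshifted by $\eta_0$, and
this factor is unbounded. The same kinematics is familiar from collisions of
ingoing and outgoing particles near a horizon \cite{PS}. Here it raises the
energy that reaches infinity from order $\kappa^{2/3}$ to order $\kappa$, which
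is the Hillas scale. The effect is present for $a=0$, so the energy comes from
the burst and needs no ergoregion.

Equation (\ref{law}) also yields a spectrum. Consider a steady free-fall stream
at a fixed latitude, carrying $\nu$ particles per unit time, whose particles are
released on a surface $u=u_0$ inside the burst. The number released in an
interval $dr$ is $d\mathcal N=\nu\,|du/dr|\,dr$, with the derivative taken along
the free-fall geodesic. For $|a|<M$, Eqs.~(\ref{eq:u}), (\ref{eq:r}) and
(\ref{ff}) give $|du/dr|\simeq\eta_{\rm ff}\simeq1/[g_H(r-r_+)]$ near the
horizon, where $g_H=(r_+-M)/(r_+^2+a^2)$ is the surface gravity. Since
$\gamma_\infty\propto\eta_0^{1/3}$, the particles with $1\ll\eta_0\ll\kappa$
have, at leading order,
\begin{equation}
\frac{d\mathcal N}{d\ln\gamma_\infty}\simeq\frac{3\nu}{g_H},\qquad
\kappa^{2/3}\ll\gamma_\infty\ll\kappa .
\end{equation}
Each decade of energy in this range contains the same number of particles.

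The linear law is a property of the exact null solution, which extends down to
the horizon. It requires the burst to be present where $\Delta\sim M^2/\kappa$,
and an infalling observer there measures a field of order $\kappa B_0$. We do
not claim that an astrophysical source provides this. For a burst that is
generated at a larger radius $r_s$, Eqs.~(\ref{law}) and (\ref{twosided}) give
the relevant energy scale.

Several questions remain. We have not found the best constants in
Eq.~(\ref{twosided}) or a closed form for $\varepsilon(h,\theta_0)$. For a
particle that meets a smooth front at a fixed distance from the horizon, we have
proved only the upper bound (\ref{upper}). Radiation reaction, an ambient
magnetic field and the back reaction of the particles on the burst lie outside
the model, and they would have to be included in an application to observed
flares.

\end{document}
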